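\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\scal}[2]{\left\langle{#1}\mid{#2}\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Only reversible projection methods have a variational\\
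characterization, even with auxiliary variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baillon, Combettes, and Cominetti showed that no function of $m$ points has the
limit cycles of periodic projections onto $m\geq3$ convex sets as its minimizers.
We determine what can be achieved by arbitrary minimization problems, which may
involve any finite number $k$ of points in the sets and need only be approximately
correct. In dimension at least three, no such problem locates the cycles better
than a constant guess. Their difference vectors can be approximated: the least
possible error decays exactly exponentially in $k$, and a convex quadratic function
achieves such a decay. The first result is an instance of a zero--one law for a
class of algorithms that includes relaxed, block-iterative, and string-averaging
projections. If the algorithm satisfies a detailed balance condition, its limits
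solve a weighted least squares problem. Otherwise, no minimization problem of
finite order does better than a constant guess.
\end{abstract}

\section{Introduction}

In what follows, $\HH$ stands for a real Hilbert space of dimension at least $2$,
with scalar product $\scal{\cdot}{\cdot}$ and norm $\|\cdot\|$. By a \emph{family}
we mean an $m$-tuple $C=(C_1,\ldots,C_m)$ of nonempty closed convex subsets of
$\HH$, and $P_i$ is the projector onto $C_i$. If one of the sets is bounded,
projecting periodically onto $C_m,\ldots,C_1$ leads, in the weak topology, to an
element of
\begin{equation}
\cyc(C)=\big\{y\in\HH^m\;\big|\;y_1=P_1y_2,\ \ldots,\ y_{m-1}=P_{m-1}y_m,\
y_m=P_my_1\big\},
\end{equation}
called a cycle \cite{GPR}. All the cycles of $C$ have the same \emph{difference
vectors} \cite{BBL}
\begin{equation}
\Delta y=(y_1-y_2,\ldots,y_{m-1}-y_m,\,y_m-y_1).
\end{equation}
For $m=2$, the cycles are the pairs that realize the distance between the sets
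\cite{CG}. Whether they are optimal in some sense for $m\geq3$ was open for
decades, until Baillon, Combettes, and Cominetti \cite{BCC} proved that no function
$\Phi\colon\HH^m\to\RR$ has $\cyc(C)$ as its set of minimizers over
$C_1\times\cdots\times C_m$ for every family $C$. Later work has examined whether
least squares solutions are recovered under vanishing relaxation \cite{BCC2,CRW},
and has identified the difference vectors with the solution of a strongly monotone
inclusion \cite{ABRW,Simons}. We refer to \cite{CZ} for a survey.

The theorem of \cite{BCC} concerns exact formulations whose only unknowns are the
$m$ points of the cycle. Variational problems often need more unknowns than the
quantity they describe. For instance, the limits of averaged projections are
obtained by minimizing $\sum_i\|x-y_i\|^2$ over $x\in\HH$ and $y_i\in C_i$, and
then discarding the $y_i$ \cite{Comb}. In polyhedral optimization, the use of
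additional variables can change the nature of a problem entirely \cite{Yann}. It is
thus conceivable that cycles are optimal for a criterion involving several points
in each set, or at least that they are nearly so. The following notion accommodates
these possibilities.

\begin{definition}\label{d:principle}
A \emph{variational principle of order $k$} with outputs in a normed space $Y$
consists of indices $i_1,\ldots,i_k\in\{1,\ldots,m\}$, a nonempty set $\Theta$, a
totally ordered set $\Lambda$, and two maps
$\Phi\colon\Theta\times\HH^k\to\Lambda$ and $\Psi\colon\Theta\times\HH^k\to Y$.
Its \emph{solutions} on a family $C$ are those of the problem
\begin{equation}\label{e:principle}
\underset{\vartheta\in\Theta,\ y_1\in C_{i_1},\ldots,\,y_k\in C_{i_k}}
{\text{minimize}}\;\;\Phi(\vartheta,y_1,\ldots,y_k),
\end{equation}
and its \emph{outputs} on $C$ are the values of $\Psi$ at these solutions.

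Suppose that a set $\Sol(C)\subset Y$ is assigned to every family $C$ contained in
the closed unit ball of $\HH$. We denote by $\varepsilon_k(\Sol)$ the infimum of
the numbers $\varepsilon\geq0$ for which some principle of order $k$ has, on every
such family, at least one solution, and only outputs within distance $\varepsilon$
of $\Sol(C)$.
\end{definition}

No regularity is asked of $\Phi$ or $\Psi$. Side constraints that do not involve
the sets are covered by taking $\Lambda=\RR\cup\{+\infty\}$, and hierarchical
criteria by taking lexicographic orders. The setting of \cite{BCC} corresponds to
$k=m$, $\Lambda=\RR$, a singleton $\Theta$, $\Psi=\Id$, and no error. We measure
separately the location and the shape of the cycles by setting
\begin{equation}
\loc(C)=\{y_1\mid y\in\cyc(C)\}\quad\text{and}\quad
\gap(C)=\{\Delta y\mid y\in\cyc(C)\}.
\end{equation}
The constant output $0$ shows that $\varepsilon_k(\loc)\leq1$.

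\begin{question}\label{q:1}
Let $m\geq3$. Is there a variational principle of finite order that produces the
cycles? If not, how small can $\varepsilon_k(\loc)$ and $\varepsilon_k(\gap)$ be?
Which other projection algorithms have limits that obey a variational principle?
\end{question}

We shall prove that there is no such principle and that, for every $k$,
\begin{equation}\label{e:summary}
\varepsilon_k(\loc)=1\quad\text{if }\dim\HH\geq3,\qquad\text{and}\qquad
cq^k\leq\varepsilon_k(\gap)\leq6\sqrt m\,
\Big(\cos\frac{\pi}{m}\Big)^{\lfloor k/m\rfloor},
\end{equation}
where $c>0$ and $q\in\left]0,1\right[$ depend only on $m$. The lower bounds occupy
Section~\ref{sec:2}. The upper bound is obtained in Section~\ref{sec:3} from a
convex quadratic function, which also characterizes the cycles exactly when
countably many points are allowed. In Section~\ref{sec:4} we settle the last part
of Question~\ref{q:1} for a broad class of stationary methods: if $\dim\HH\geq3$
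and $k$ is large, the optimal error is either $0$ or $1$, according to whether or
not the method is reversible.

Several ingredients have a history. Ruling out a potential by a closed chain of
improvements is classical in thermodynamics \cite{Cara}, demand theory
\cite{Ville}, and game theory \cite{MS,Ewer}. The spiral of \cite{BCC} is part of
an argument of this kind, and so is Lemma~\ref{l:loop} below. A chain does not
suffice here, because auxiliary points can sit wherever the sets are being modified
and obstruct it. The main new step is to nest chains at successive scales, so that
every scale uses up one point. Section~\ref{sec:3} builds on the strong
monotonicity found in \cite{ABRW}, where fixed point iterations for the difference
vectors are also considered. Encoding an iteration in a single function by means of
rapidly decreasing weights is an idea borrowed from evolution equations \cite{MO}.

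\section{A negative answer to Question~\ref{q:1}}\label{sec:2}

With Section~\ref{sec:4} in mind, we work with a more general problem. Let $V$ be a
subspace of $\HH$ with $2\leq\dim V<+\infty$, and let $B(x;s)$ be the open ball of
$V$ with center $x$ and radius $s$. We are given \emph{nodes}
$a\in\{1,\ldots,N\}$, \emph{labels} $\ell(a)\in\{1,\ldots,m\}$, and a monotone
operator $A=(A_a)_a\colon V^N\to V^N$ of class $C^1$. An \emph{equilibrium} of a
family $C$ in $V$ is a point $z\in V^N$ such that, for every node $a$,
\begin{equation}\label{e:equi}
z_a\in C_{\ell(a)}\quad\text{and}\quad
(\forall y\in C_{\ell(a)})\quad\scal{A_az}{y-z_a}\geq0.
\end{equation}
Cycles correspond to $N=m$, $\ell(a)=a$, and $A=\Delta$.

Let $\FF$ be the set of $C^2$ functions $G\colon V\to\RR$ such that
$\sup_x\|\nabla^2G(x)-\Id\|<1/2$. For $F\in\FF^m$, we denote by $C(F)$ the
$m$-tuple of compact convex sets $\{x\in V\mid F_i(x)\leq0\}$.

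\begin{definition}
A pair $(F,z)\in\FF^m\times V^N$ is a \emph{contact}, with multipliers
$\lambda_a>0$, if for every node $a$
\begin{equation}\label{e:contact}
F_{\ell(a)}(z_a)=0\quad\text{and}\quad\nabla F_{\ell(a)}(z_a)=g_a(z)\neq0,
\quad\text{where}\quad g_a=-A_a/\lambda_a.
\end{equation}
The contact is \emph{separated} if distinct nodes with the same label occupy
distinct points. It is \emph{twisted} if there is no nonzero
$\mu\in\left[0,+\infty\right[^N$ for which the bilinear form
$(\xi,\zeta)\mapsto\sum_a\mu_a\scal{A_a'(z)\xi}{\zeta_a}$ is symmetric on
$\TT(z)=\{\xi\in V^N\mid(\forall a)\ \xi_a\perp A_az\}$.
\end{definition}

At a contact, Taylor's formula gives
\begin{equation}\label{e:strong}
F_{\ell(a)}(y)\leq0\quad\Rightarrow\quad
\scal{g_a(z)}{y-z_a}\leq-\|y-z_a\|^2/4.
\end{equation}
Hence $z$ is an equilibrium of $C(F)$. It is the only one, since any equilibrium
$z'$ satisfies
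\[
0\geq\scal{Az-Az'}{z'-z}\geq\scal{Az}{z'-z}\geq
\textstyle\sum_a\lambda_a\|z'_a-z_a\|^2/4.
\]

Call a real $N\times N$ matrix $M$ \emph{dissipative} if its rows sum to zero and
$x^\top Mx>0$ for every nonconstant $x\in\RR^N$. It acts on $\HH^N$ by
$(Mz)_a=\sum_bM_{ab}z_b$, and $\scal{Mz}{z}\geq0$, with equality only for constant
$z$. When $A=M$, \eqref{e:equi} makes sense for all families in $\HH$. Moreover, if
$(F,z)$ is a contact and $\delta>0$, then so is $(\delta^2F(\cdot/\delta),\delta
z)$. We may therefore shrink the sets of a contact at will.

\begin{lemma}\label{l:diss}
Let $A=M$ be dissipative. Then the following hold.
\begin{enumerate}
\item Every bounded family has an equilibrium, and two equilibria differ by a
constant tuple.
\item If $M$ is not symmetric and $\dim V=2$, then every contact at which the
vectors $(Mz)_a$ are pairwise nonorthogonal is twisted.
\end{enumerate}
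\end{lemma}

\begin{proof}
(i): A variational inequality for a continuous monotone operator on a nonempty
bounded closed convex set has a solution \cite[Chapter~III]{KS}. Two solutions
satisfy $\scal{M(z-z')}{z-z'}\leq0$.

(ii): Suppose that the form is symmetric for some $\mu\geq0$, $\mu\neq0$. Test it
on nonzero $\xi,\zeta\in\TT(z)$ supported on the nodes $b$ and $a$, respectively.
Since $V$ is a plane, $\scal{\xi_b}{\zeta_a}\neq0$, and thus
$\mu_aM_{ab}=\mu_bM_{ba}$. Summing over $a$ yields $\mu^\top M=0$. Hence $\mu$ is
constant and $M$ is symmetric, a contradiction.
\end{proof}

In the next three statements, $(F^*,z^*)$ is a separated twisted contact, its
multipliers define $g=(g_a)_a$, and $Oz=\sum_ao_az_a$ for a fixed nonzero
$o\in\RR^N$. We first produce, at every small scale, a closed chain along which all
the nodes keep moving outward.

\begin{lemma}\label{l:loop}
There exist $L\geq2$, $K\geq1$, $c>0$, and $r_0>0$ with the following property. If
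$\|z-z^*\|\leq r_0$ and $0<r\leq r_0$, there are points $z^t\in V^N$, indexed by
$t\in\ZZ_L=\ZZ/L\ZZ$, such that, for all $a$ and $t$, $g_a(z^t)\neq0$ and
\begin{gather}
\|z^t-z\|\leq Kr,\qquad\|g(z^t)-g(z)\|\leq Kr,\qquad
|\scal{g_a(z)}{z^t_a-z_a}|\leq Kr^2,\label{e:l1}\\
\scal{g_a(z^{t+1})}{z_a^{t+1}-z_a^t}\geq\|z_a^{t+1}-z_a^t\|^2+cr^2,\label{e:l2}\\
\|Oz^1-Oz^0\|\geq cr.\label{e:l3}
\end{gather}
\end{lemma}

\begin{proof}
Set $b_a(\xi,\zeta)=\scal{g_a'(z^*)\xi}{\zeta_a}$. To a closed polygonal path in
$\TT(z^*)$ based at $0$, associate the vector
$(\oint b_a(\xi,d\xi))_a\in\RR^N$. Paths can be concatenated, reversed, and
dilated, so these vectors form a subspace $E$ of $\RR^N$. The triangle with
vertices $0,\xi,\zeta$ gives the vector with entries
$(b_a(\xi,\zeta)-b_a(\zeta,\xi))/2$. If $E$ did not meet the open positive orthant,
some nonzero $\mu\geq0$ would be orthogonal to $E$, and $\sum_a\mu_ab_a$ would be
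symmetric on $\TT(z^*)$. As the contact is twisted, there is therefore a path whose
$N$ integrals are all positive. Subdividing it finely, we obtain
$(\xi^t)_{t\in\ZZ_L}$ in $\TT(z^*)$ such that, for every $a$,
\[
\sum_{t\in\ZZ_L}p_a^t>0,\quad\text{where}\quad
p_a^t=b_a(\xi^{t+1},\xi^{t+1}-\xi^t)-\|\xi_a^{t+1}-\xi_a^t\|^2.
\]
Since $\dim V\geq2$, $O$ does not vanish on $\TT(z^*)$. After a small perturbation
of $\xi^1$, we may thus assume that $O\xi^1\neq O\xi^0$. Next, choose real numbers
$(\tau_a^t)_{t\in\ZZ_L}$ such that $\tau_a^{t+1}-\tau_a^t+p_a^t$ equals the
positive number $L^{-1}\sum_up_a^u$ for every $t$. Let $\Pi_a(z)$ be the projector
onto $\{g_a(z)\}^\perp$ and set
\[
z_a^t=z_a+r\,\Pi_a(z)\xi_a^t+r^2\tau_a^t\,g_a(z)/\|g_a(z)\|^2.
\]
Then \eqref{e:l1} holds with a suitable $K$ for $(z,r)$ near $(z^*,0)$. As
$(z,r)\to(z^*,0)$, we have $(z^t-z)/r\to\xi^t$ and
$(g(z^t)-g(z))/r\to g'(z^*)\xi^t$, while
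$\scal{g_a(z)}{z_a^{t+1}-z_a^t}=r^2(\tau_a^{t+1}-\tau_a^t)$. Consequently,
\[
r^{-2}\Big(\scal{g_a(z^{t+1})}{z_a^{t+1}-z_a^t}-\|z_a^{t+1}-z_a^t\|^2\Big)
\to\tau_a^{t+1}-\tau_a^t+p_a^t>0
\]
and $\|Oz^1-Oz^0\|/r\to\|O\xi^1-O\xi^0\|>0$. It remains to take $c$ and $r_0$
small.
\end{proof}

Equilibria will be moved by modifying the sets locally. Fix a smooth function
$\chi\colon V\to[0,1]$ that equals $1$ on $B(0;1/2)$ and is supported in $B(0;1)$.
Let $(F,z)$ be a contact, let $s>0$ be such that the balls $B(z_a;s)$ with a common
label are disjoint, and let $z'$ satisfy $\|z_a'-z_a\|<s/2$ and $g_a(z')\neq0$ for
every $a$. Let $f_a$ be the affine function for which $F_{\ell(a)}+f_a$ has value
$0$ and gradient $g_a(z')$ at $z'_a$. The \emph{graft} of $z'$ on $(F,z)$ with
radius $s$ is
\begin{equation}\label{e:graft}
F'_i=F_i+\sum_{\ell(a)=i}\chi\Big(\frac{\cdot-z_a}{s}\Big)f_a
\qquad(1\leq i\leq m).
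\end{equation}
If $F'\in\FF^m$, then $(F',z')$ is a contact with the same multipliers as $(F,z)$.

We now iterate this operation along a tree. Its vertices are the finite words
$\omega$ over the alphabet $\ZZ_L$. We write $|\omega|$ for the length of $\omega$,
and $\omega t$ for the word obtained by appending the letter $t$.

\begin{lemma}\label{l:tree}
Let $\Omega\subset V$ be an open set containing the sets of $C(F^*)$. There exist
geometric sequences $r_j=r_1\rho^{j-1}$ and $s_j=\kappa r_j$, with $0<\rho<1$, and
contacts $(F^\omega,z^\omega)$ whose sets lie in $\Omega$, such that the sets
\[
U(\omega)=\bigcup_a\;\{\ell(a)\}\times B(z_a^\omega;s_{|\omega|+1})
\]
satisfy $U(\omega t)\subset U(\omega)$ and the following holds. If $|\omega|=j-1$,
if $\sigma$ begins with $\omega t$, and if $\sigma'$ begins with $\omega(t+1)$,
then
\begin{align}
(i,y)\notin U(\omega)&\quad\Rightarrow\quad F_i^{\sigma'}(y)=F_i^\sigma(y),
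\label{e:far}\\
(i,y)\in U(\omega t)&\quad\Rightarrow\quad
F_i^{\sigma'}(y)\leq F_i^\sigma(y)-cr_j^2/2,\label{e:near}\\
t=0&\quad\Rightarrow\quad\|Oz^{\sigma'}-Oz^\sigma\|\geq cr_j/2.\label{e:apart}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma$ bound $\|\nabla\chi\|$ and $\|\nabla^2\chi\|$. Choose first
$\kappa\geq4K$ and then $\rho\in\left]0,1/4\right]$ such that
\begin{equation}\label{e:const}
\frac{13\Gamma K}{\kappa}+\max_i\sup_x\|\nabla^2F_i^*(x)-\Id\|<\frac12,\qquad
10K\kappa\rho\leq\frac c2,\qquad4K\|O\|\rho\leq\frac c2.
\end{equation}
Then take $r_1\leq r_0/(2K)$ so small that the balls $B(z_a^*;s_1)$ lie in $\Omega$
and those with a common label are disjoint.

The empty word carries $(F^*,z^*)$. Suppose that $(F,z)=(F^\omega,z^\omega)$ has
been constructed, with $|\omega|=j-1$, and write $r=r_j$ and $s=s_j$. Let
$z^{\omega t}$ be the point $z^t$ given by Lemma~\ref{l:loop} for $(z,r)$, and let
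$F^{\omega t}$ be its graft on $(F,z)$ with radius $s$. The lemma applies because
the total displacement along a branch is at most $K\sum_jr_j\leq r_0$. Since
$Kr\leq s/4$ and $s_{j+1}\leq s/4$,
\begin{equation}\label{e:nest}
B(z_a^t;s_{j+1})\subset B(z_a;s/2).
\end{equation}
Thus $U(\omega t)\subset U(\omega)$, the balls used in each graft with a common
label are disjoint, and all the modifications take place inside $\Omega$.

Let $f_a^t$ be the affine functions of this graft. By \eqref{e:contact} and
\eqref{e:l1},
\[
\|\nabla f_a^t\|\leq\|g_a(z^t)-g_a(z)\|+\tfrac32\|z_a^t-z_a\|\leq3Kr
\quad\text{and}\quad|f_a^t(z_a^t)|=|F_{\ell(a)}(z_a^t)|\leq2K^2r^2.
\]
Hence $|f_a^t|\leq7Krs$ on $B(z_a;s)$. The term added for the node $a$ in
\eqref{e:graft} therefore has a Hessian of norm at most $13\Gamma K/\kappa$, and
this Hessian vanishes outside $B(z_a;s)\smallsetminus B(z_a;s/2)$. By
\eqref{e:nest}, the shells of this form that occur for a given label along a branch
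are disjoint. So \eqref{e:const} yields $F^{\omega t}\in\FF^m$, and the induction
proceeds.

All the grafts made below $\omega$ are supported in $U(\omega)$, which proves
\eqref{e:far}. For $\sigma$ beginning with $\omega t$, summing the bounds for the
later grafts gives
\begin{equation}\label{e:tail}
\sup|F_i^\sigma-F_i^{\omega t}|\leq\sum_{n>j}7Kr_ns_n\leq8K\kappa\rho^2r^2
\quad\text{and}\quad\|z^\sigma-z^t\|\leq2K\rho r.
\end{equation}
The second bound, \eqref{e:l3}, and \eqref{e:const} give \eqref{e:apart}. Finally,
let $y\in B(z_a^t;s_{j+1})$ and $i=\ell(a)$. On $B(z_a;s/2)$, the function
$F_i^{\omega(t+1)}-F_i^{\omega t}$ coincides with $f_a^{t+1}-f_a^t$. By Taylor's
formula at $z_a^{t+1}$ and \eqref{e:l2}, its value at $z_a^t$ is
\[
(F_i+f_a^{t+1})(z_a^t)\leq\scal{g_a(z^{t+1})}{z_a^t-z_a^{t+1}}
+\tfrac34\|z_a^t-z_a^{t+1}\|^2\leq-cr^2.
\]
Its value at $y$ is thus at most $-cr^2+6K\kappa\rho r^2$. Using \eqref{e:tail}
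twice, we obtain
$F_i^{\sigma'}(y)-F_i^\sigma(y)\leq(-c+10K\kappa\rho)r^2\leq-cr^2/2$.
\end{proof}

All our lower bounds come from the next result.

\begin{theorem}\label{t:core}
Suppose that the sets of $C(F^*)$ lie in $B(0;1)$. Then the following hold.
\begin{enumerate}
\item There exist $c_0>0$ and $q\in\left]0,1\right[$ such that, for every $k$ and
every variational principle of order $k$ with outputs in $\HH$, there is a family
in $B(0;1)$, with a unique equilibrium $z$, on which the principle has either no
solution or an output at distance at least $c_0q^k$ from $Oz$.
\item Suppose that $A=M$ is dissipative, $\sum_ao_a=1$, and $V\neq\HH$. Let
$\Sol(C)$ be the image under $O$ of the set of equilibria of $C$. Then
$\varepsilon_k(\Sol)\geq1$ for every $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the tree of Lemma~\ref{l:tree} down to a depth $J$, and call the words of
length $J$ leaves. For a leaf $\sigma$, let $\sigma|j$ be its prefix of length $j$.
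The $J$ sets
\[
S_j(\sigma)=U(\sigma|(j-1))\smallsetminus U(\sigma|j)\qquad(1\leq j\leq J)
\]
are pairwise disjoint.

(i): Take $\Omega=B(0;1)$ and $J=k+1$. Suppose that the principle has a solution
$w^\sigma$ on $C(F^\sigma)$ for every leaf $\sigma$, and that all its outputs on
this family are at distance less than $cr_J/4$ from $Oz^\sigma$. Say that $\sigma$
is \emph{$j$-free} if none of the $k$ pairs $(i_p,y_p)$ formed from $w^\sigma$
belongs to $S_j(\sigma)$. We claim that every word $\omega$ of length $j-1<J$ has a
child $\omega t$ below which no leaf is $j$-free.

Otherwise, choose a $j$-free leaf $\sigma_t$ below $\omega t$ for every
$t\in\ZZ_L$. Each pair formed from $w^{\sigma_t}$ is outside $U(\omega)$ or inside
$U(\omega t)$. By \eqref{e:far} and \eqref{e:near}, $w^{\sigma_t}$ is feasible in
\eqref{e:principle} for the family $C(F^{\sigma_{t+1}})$. Therefore
\begin{equation}\label{e:chain}
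\Phi(w^{\sigma_0})\geq\Phi(w^{\sigma_1})\geq\cdots\geq\Phi(w^{\sigma_{L-1}})
\geq\Phi(w^{\sigma_0}),
\end{equation}
and these values are all equal. It follows that $w^{\sigma_0}$ is also a solution
on $C(F^{\sigma_1})$. Its output is then at distance less than $cr_J/4$ from both
$Oz^{\sigma_0}$ and $Oz^{\sigma_1}$, which contradicts \eqref{e:apart}.

Applying the claim $J$ times, starting from the empty word, we reach a leaf that is
$j$-free for no $j$. Its $k$ pairs meet $k+1$ disjoint sets, which is absurd. Hence
(i) holds with $c_0=cr_1/4$ and $q=\rho$.

(ii): Let $0<\delta<1$ and $h=\sqrt{1-\delta^2}$, and let $e$ be a unit vector
orthogonal to $V$. After shrinking the contact, we may take $\Omega=B(0;\delta)$.
Set $J=2k+1$. For a leaf $\sigma$ and a sign $\nu\in\{-1,1\}$, let
$C_i^{\sigma,\nu}$ be the cylinder
$\{x+\tau e\mid x\in V,\ F_i^\sigma(x)\leq0,\ |\tau|\leq h\}$, except that for
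$i=\ell(1)$ we also impose
\begin{equation}\label{e:cut}
\scal{g_1(z^\sigma)}{x-z_1^\sigma}+\eta(h-\nu\tau)\leq0.
\end{equation}
These sets lie in the unit ball. By \eqref{e:strong}, the constraint \eqref{e:cut}
removes only points with $\|x-z_1^\sigma\|^2<8\eta h$. We fix $\eta>0$ so small
that, for every leaf $\sigma$, such points satisfy
\begin{equation}\label{e:cut2}
(\ell(1),x)\in U(\sigma)\quad\text{and}\quad F^\sigma_{\ell(1)}(x)>-cr_J^2/2.
\end{equation}

The tuple $\hat z=(z_a^\sigma+\nu he)_a$ is an equilibrium of $C^{\sigma,\nu}$,
because it is feasible and $M\hat z=Mz^\sigma\in V^N$. By Lemma~\ref{l:diss}(i),
any equilibrium has the form $(\hat z_a+v)_a$, and \eqref{e:equi}, applied to both
equilibria, gives $\scal{g_1(z^\sigma)}{v}=0$. Then \eqref{e:strong} gives
$v\in\RR e$, and \eqref{e:cut} gives $v=0$. Hence
$\Sol(C^{\sigma,\nu})=\{Oz^\sigma+\nu he\}$.

Suppose that a principle of order $k$ has a solution $w^{\sigma,\nu}$ on each of
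these families, and that all its outputs have error less than $h$. Say that
$(\sigma,\nu)$ is $j$-free if none of the pairs $(i_p,P_Vy_p)$ formed from
$w^{\sigma,\nu}$ belongs to $S_j(\sigma)$. We claim that, for every word $\omega$
of length $j-1<J$, there are a child $\omega t$ and a sign $\nu$ such that
$(\sigma,\nu)$ is $j$-free for no leaf $\sigma$ below $\omega t$.

Otherwise, we can choose $j$-free pairs $(\sigma_t,\nu_t)$, with $\sigma_t$ below
$\omega t$, $\nu_0=1$, and $\nu_1=-1$. By \eqref{e:far} and \eqref{e:near}, the
points of $w^{\sigma_t,\nu_t}$ lie in the cylinders of $\sigma_{t+1}$. None of them
is removed by \eqref{e:cut}: those outside $U(\omega)$ violate the first condition
in \eqref{e:cut2} for $\sigma_{t+1}$, and those inside $U(\omega t)$ violate the
second. As in \eqref{e:chain}, $w^{\sigma_0,1}$ is then a solution on both
$C^{\sigma_0,1}$ and $C^{\sigma_1,-1}$. This is impossible, since the two targets
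are at distance at least $2h$.

Applying the claim $J$ times, we find a leaf $\sigma$ and signs
$\nu_1,\ldots,\nu_J$ such that $(\sigma,\nu_j)$ is not $j$-free. One sign $\nu$
occurs at least $k+1$ times, so the $k$ pairs formed from $w^{\sigma,\nu}$ meet
$k+1$ disjoint sets. This contradiction shows that $\varepsilon_k(\Sol)\geq h$, and
we let $\delta\to0$.
\end{proof}

We can now answer the first part of Question~\ref{q:1}.

\begin{theorem}\label{t:cycles}
Let $m\geq3$. There exist $c>0$ and $q\in\left]0,1\right[$, depending only on $m$,
such that $\varepsilon_k(\loc)\geq cq^k$ and $\varepsilon_k(\gap)\geq cq^k$ for
every $k$. In particular, no variational principle of finite order produces the
cycles, or even their difference vectors. If $\dim\HH\geq3$, then
$\varepsilon_k(\loc)=1$ for every $k$.
\end{theorem}

\begin{proof}
The matrix of $\Delta$ is dissipative, since $x^\top\Delta x=\|\Delta x\|^2/2$, and
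it is not symmetric, since $m\geq3$. Let $V$ be a plane, let $u\in V$ be nonzero,
and set
\[
z_i^*=iu\quad\text{and}\quad
F_i^*(x)=-\scal{(\Delta z^*)_i}{x-z_i^*}+\|x-z_i^*\|^2/2\qquad(1\leq i\leq m).
\]
This is a separated contact, and its sets lie in $B(0;1)$ if $u$ is small. The
vectors $(\Delta z^*)_i$ are nonzero multiples of $u$, so the contact is twisted by
Lemma~\ref{l:diss}(ii). Apply Theorem~\ref{t:core} with $Oz=z_1$, and
Theorem~\ref{t:core}(i) with $Oz=z_1-z_2$, which is the first component of
$\Delta z$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item Consider a procedure that solves a fixed number of minimization problems over
products of the sets, involving $k$ points in all, each objective being chosen in
the light of the previous solutions. It defines a principle of order $k$: compare
runs lexicographically, and break ties by a well-ordering of $\HH$. Hence
Theorem~\ref{t:cycles} applies to it, however hard these problems may be.
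\item The condition $\dim\HH\geq2$ cannot be dropped. On the real line, maximizing
$\sum_i(y_i'-y_i)$ over $y_i,y_i'\in C_i$ recovers any family of compact intervals,
from which $\Psi$ can compute a cycle.
\item Theorem~\ref{t:core}(i) is not confined to projections. For $N=m=1$, it
applies to the variational inequality of any monotone $C^1$ operator $A$ such that,
for some $z\in B(0;1)$, $Az\neq0$ and $A'(z)$ is not symmetric on $\{Az\}^\perp$.
It also applies to the saddle points of $\scal{z_1}{z_2}$ on $C_1\times C_2$, since
the contacts of $A\colon z\mapsto(z_2,-z_1)$ with $\scal{z_1}{z_2}\neq0$ are
twisted. In both cases, small balls provide the required contact.
\end{enumerate}
\end{remark}

\section{A least squares principle for the difference vectors}\label{sec:3}

We now show that the exponential lower bound on $\varepsilon_k(\gap)$ has the right
order. Let $m\geq3$, $\theta=\cos(\pi/m)$, and $\gamma=\cos(2\pi/m)$. For
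$y\in\HH^m$, set $y_i^\circ=y_i-m^{-1}\sum_jy_j$ and
$(Sy)_i=y_i^\circ-\gamma y_{i+1}^\circ$, with indices modulo $m$. For
$k\in\{1,2,\ldots,+\infty\}$, define a convex quadratic function of the tuples
$y^n\in\HH^m$ by
\begin{equation}
\Phi_k(y^1,y^2,\ldots)=\sum_{n=1}^k\Big(\frac\theta2\Big)^{n(n-1)/2}
\|\Delta y^n-Sy^{n-1}\|^2,\quad\text{where}\quad y^0=0.
\end{equation}

\begin{theorem}\label{t:upper}
Let $C$ be a family in the closed unit ball and set
$\boldsymbol C=C_1\times\cdots\times C_m$. There is a unique $\overline d\in\HH^m$
such that $\cyc(C)=\{y\in\boldsymbol C\mid\Delta y=\overline d\}\neq\varnothing$.
The function $\Phi_k$ attains its minimum under the constraints
$y^n\in\boldsymbol C$, and every minimizer satisfies
\begin{equation}\label{e:rate}
\|\Delta y^n-\overline d\|\leq6\sqrt m\,\theta^n\quad
\text{for every integer }n\in[1,k].
\end{equation}
\end{theorem}

\begin{proof}
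Let $R\colon(y_i)_i\mapsto(y_{i+1})_i$, so that $\Delta=\Id-R$, and let $Z$ be the
space of tuples with zero sum. Diagonalizing $R$ gives
$\|\Delta y\|^2\geq2(1-\gamma)\|y^\circ\|^2$. Hence
\[
\|Sy\|^2=\gamma\|\Delta y\|^2+(1-\gamma)^2\|y^\circ\|^2
\leq\frac{1+\gamma}2\|\Delta y\|^2=\theta^2\|\Delta y\|^2.
\]
Thus $S=T\Delta$ for a linear operator $T\colon Z\to Z$ with $\|T\|\leq\theta$. The
set $D=\Delta(\boldsymbol C)\subset Z$ is convex and weakly compact, and its
elements have norm at most $\varrho=2\sqrt m$. Since
$\Delta y-Sy=-(1-\gamma)Ry^\circ$, we have
\[
(\forall y,y'\in\HH^m)\quad
\scal{\Delta y-Sy}{\Delta y'-\Delta y}=(1-\gamma)\scal{\Delta y}{y'-y}.
\]
So $y\in\boldsymbol C$ is a cycle if and only if $\Delta y=P_D(T\Delta y)$. The
first assertion follows, with $\overline d$ the fixed point of the strict
contraction $P_D\circ T$.

The function $\Phi_k$ is finite and lower semicontinuous on the product of the
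weakly compact sets $\boldsymbol C$, so it has a minimizer. Given one, set
$d^n=\Delta y^n$ and $v^n=d^n-Td^{n-1}$, with $v^{k+1}=0$ if $k$ is finite. Then
$\|v^n\|\leq2\varrho$, and optimality with respect to $d^n\in D$ reads
\[
d^n=P_D\big(Td^{n-1}+(\theta/2)^n\,T^*v^{n+1}\big).
\]
Therefore
$\|d^n-\overline d\|\leq\theta\|d^{n-1}-\overline d\|+2\varrho(\theta/2)^n$. As
$\|d^0-\overline d\|\leq\varrho$, dividing by $\theta^n$ and summing yields
$\|d^n-\overline d\|\leq3\varrho\theta^n$.
\end{proof}

\begin{corollary}
Let $m\geq3$. Then the following hold.
\begin{enumerate}
\item The estimates \eqref{e:summary} are valid. Thus, as $\varepsilon\to0$, the
least order of a principle that produces the difference vectors within
$\varepsilon$ lies between two positive multiples of $\log(1/\varepsilon)$.
\item The cycles of a bounded family are exactly the $y$-components of the
solutions to the convex problem
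\begin{equation}
\underset{y,\,y^1,\,y^2,\ldots\,\in\,\boldsymbol C,\;\;\Delta y^n\to\Delta y}
{\text{\rm minimize}}\;\;\Phi_\infty(y^1,y^2,\ldots).
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
(i): The function $\Phi_n$, with output $\Delta y^n$, is a principle of order $mn$.
Take $n=\lfloor k/m\rfloor$, with output $0$ if $n=0$, and combine \eqref{e:rate}
with Theorem~\ref{t:cycles}.

(ii): By homogeneity, we may assume that the sets lie in the unit ball. By
\eqref{e:rate}, every minimizer of $\Phi_\infty$ satisfies
$\Delta y^n\to\overline d$. So the limit constraint does not change the optimal
value, and at a solution it reads $\Delta y=\overline d$.
\end{proof}

\section{Other projection algorithms}\label{sec:4}

Consider an algorithm that stores $x\in\HH^p$ and, at each iteration, performs $N$
projections and linear combinations with fixed scalar coefficients, say
\begin{equation}\label{e:algo}
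z_a=P_{\ell(a)}\big((Ex+Gz)_a\big)\quad(1\leq a\leq N),\qquad x^+=E'x+G'z,
\end{equation}
where $G$ is strictly lower triangular. A set may be used several times. If $1$ is
not an eigenvalue of $E'$, the fixed points of \eqref{e:algo} are given by
$x=(\Id-E')^{-1}G'z$, where
\begin{equation}\label{e:net}
z_a=P_{\ell(a)}\big((Wz)_a\big)\quad(1\leq a\leq N),\qquad
W=G+E(\Id-E')^{-1}G'.
\end{equation}
We call $(W,\ell)$ a \emph{projection method} if, for some
$\pi\in\left]0,+\infty\right[^N$, the matrix
$M=\operatorname{diag}(\pi)(\Id-W)$ is dissipative and
\begin{equation}\label{e:idle}
(\forall a)(\exists\,i)\quad\sum_{\ell(b)=i}M_{ab}\neq0.
\end{equation}
The solutions of \eqref{e:net} are then the equilibria of $M$. If $W$ is stochastic
and irreducible, its invariant distribution $\pi$ makes $M$ dissipative, since
$x^\top Mx=\frac12\sum_{a,b}\pi_aW_{ab}(x_a-x_b)^2$. In that case, \eqref{e:idle}
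only excludes the idle step of projecting onto a set a convex combination of points
taken from that same set.

Two nodes may always compute the same point, as happens when an iteration is written
out twice, and such nodes have to be merged. Let $\PP$ be a partition of the nodes
into blocks, each of which has a single label, and set
$M^\PP_{\alpha\beta}=\sum_{a\in\alpha,\,b\in\beta}M_{ab}$. The matrix $M^\PP$ is
dissipative. We identify $\HH^\PP$ with the tuples in $\HH^N$ that are constant on
blocks. Summing \eqref{e:equi} over each block shows that an equilibrium of $M$
which lies in $\HH^\PP$ is an equilibrium of $M^\PP$.

\begin{definition}
The partition $\PP$ is \emph{compatible} if, within each block, the rows
$(\sum_{b\in\beta}M_{ab})_{\beta\in\PP}$ are positive multiples of one another. The
method is \emph{reversible} if $M^\PP$ is symmetric for some compatible $\PP$.
\end{definition}

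When each set is used once, reversibility is the detailed balance condition
$\pi_aW_{ab}=\pi_bW_{ba}$.

\begin{lemma}\label{l:merge}
Let $(W,\ell)$ be a projection method and let $V$ be a plane in $\HH$.
\begin{enumerate}
\item If $\PP$ is compatible, then $M$ and $M^\PP$ have the same equilibria for
every bounded family.
\item There is a compatible $\PP$ such that $M^\PP$ has a separated contact $(F,z)$
in $V$ at which the vectors $(M^\PP z)_\alpha$ are pairwise nonorthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For $z\in\HH^\PP$ and $a\in\alpha$, $(Mz)_a$ is a positive multiple of
$(M^\PP z)_\alpha$. Hence the equilibria of $M^\PP$ are the equilibria of $M$ that
lie in $\HH^\PP$. By Lemma~\ref{l:diss}(i), there is at least one, and every
equilibrium of $M$ differs from it by a constant tuple.

(ii): Call a contact $(F,z)$ for $M$ \emph{good} if the vectors $(Mz)_a$ are
pairwise nonorthogonal. Good contacts exist. Indeed, by \eqref{e:idle}, there are
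real numbers $t_i$ such that $\sum_bM_{ab}t_{\ell(b)}\neq0$ for every $a$. Take a
nonzero $u\in V$ and $F_i=(\|\cdot-t_iu\|^2-\delta^2)/2$, and let $z$ be an
equilibrium of $C(F)$. As $\delta\to0$, each $(Mz)_a$ tends to a nonzero multiple
of $u$. Since $-(Mz)_a$ is normal to the corresponding disk at $z_a$, $(F,z)$ is a
good contact for $\delta$ small.

A good contact defines a partition, in which two nodes share a block when they have
the same label and occupy the same point. Choose a good contact $(F,z)$ whose
partition $\PP$ has as many blocks as possible. For $a\in\alpha$, both $(Mz)_a$ and
$(M^\PP z)_\alpha$ are negative multiples of $\nabla F_{\ell(a)}(z_a)$. So $(F,z)$
is a separated contact for $M^\PP$ with the required nonorthogonality. It remains
to show that $\PP$ is compatible.

Fix a small radius $s$. For $z'\in V^\PP$ near $z$, let $F'$ be the graft
\eqref{e:graft} of $z'$ on $(F,z)$, performed for $M^\PP$. As $z'\to z$, $F'-F$
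tends to $0$ uniformly, together with its first two derivatives. Hence $(F',z')$ is
eventually a contact for $M^\PP$. Let $z''$ be an equilibrium of $M$ for $C(F')$.
These points remain bounded, and any $y$ with $F_i(y)<0$ eventually satisfies
$F_i'(y)<0$. Passing to the limit in \eqref{e:equi}, we see that every cluster
point of $z''$ is an equilibrium of $M$ for $C(F)$. By uniqueness, $z''\to z$.
Thus, for $z'$ close to $z$, $(F',z'')$ is a good contact whose partition refines
$\PP$. By maximality, this partition is $\PP$. Then $z''$ is an equilibrium of
$M^\PP$ for $C(F')$, and so $z''=z'$.

Consequently, if $a$ and $b$ share a block, the nonzero vectors $(Mz')_a$ and
$(Mz')_b$ are positive multiples of each other for all $z'$ in a nonempty open
subset of $V^\PP$. If the two corresponding rows were linearly independent, the map
$z'\mapsto((Mz')_a,(Mz')_b)$ would be open from $V^\PP$ to $V^2$, where collinear
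pairs have empty interior. The rows are therefore proportional, and the factor is
positive.
\end{proof}

\begin{theorem}[Zero--one law]\label{t:01}
Let $(W,\ell)$ be a projection method, let $o\in\RR^N$ satisfy $\sum_ao_a=1$, and
let $\Sol(C)$ be the set of points $\sum_ao_az_a$, where $z$ solves \eqref{e:net}.
\begin{enumerate}
\item Suppose that the method is reversible, and let $\PP$ be a compatible
partition with $M^\PP$ symmetric. For every bounded family, the solutions of
\eqref{e:net} are exactly those of the convex problem
\begin{equation}\label{e:ls}
\underset{z_\alpha\in C_{\ell(\alpha)},\ \alpha\in\PP}{\text{\rm minimize}}\;\;
\sum_{\alpha\neq\beta}(-M^\PP_{\alpha\beta})\,\|z_\alpha-z_\beta\|^2.
\end{equation}
In particular, $\varepsilon_k(\Sol)=0$ for $k\geq N$.
\item Suppose that the method is not reversible. Then there exist $c>0$ and
$q\in\left]0,1\right[$ such that $\varepsilon_k(\Sol)\geq cq^k$ for every $k$. If
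$\dim\HH\geq3$, then $\varepsilon_k(\Sol)\geq1$ for every $k$, with equality when
the $o_a$ are nonnegative.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): The objective in \eqref{e:ls} equals $2\scal{M^\PP z}{z}$. It is convex and
its gradient is $4M^\PP z$, so its minimizers are the equilibria of $M^\PP$. Apply
Lemma~\ref{l:merge}(i).

(ii): Take $\PP$ and the contact from Lemma~\ref{l:merge}(ii), and shrink its sets
into $B(0;1)$. Since $M^\PP$ is not symmetric, the contact is twisted by
Lemma~\ref{l:diss}(ii). By Lemma~\ref{l:merge}(i), $\Sol$ is unchanged if $M$ is
replaced by $M^\PP$ and $o$ by $(\sum_{a\in\alpha}o_a)_\alpha$. The lower bounds
now follow from Theorem~\ref{t:core}. If $o\geq0$, then $\Sol(C)$ is a nonempty
subset of the unit ball, and the constant output $0$ has error at most $1$.
\end{proof}

Thus, whenever the limits of a projection method obey a variational principle of
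finite order, they obey a weighted least squares principle. The weights in
\eqref{e:ls} are nonnegative if $W$ is stochastic. The criterion is easy to apply
to the usual algorithms; see \cite{AC,CT} for the last two below.

\begin{corollary}
Let $m\geq2$. Each of the following is a projection method, and
Theorem~\ref{t:01} applies to it as indicated.
\begin{enumerate}
\item Periodic projections in any order in which cyclically consecutive sets
differ, repetitions being allowed, are not reversible if at least three sets occur.
\item Periodic relaxed projections $\Id+\lambda(P_i-\Id)$ are reversible for no
$\lambda\in\left]0,2\right[$ if $m\geq3$.
\item The block-iterative method, which applies cyclically the positively weighted
averages $\sum_{i\in I_r}w_iP_i$ over a partition $I_1,\ldots,I_p$ of
$\{1,\ldots,m\}$, is reversible if and only if $p\leq2$.
\item The string-averaging method, which takes a positively weighted average of
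compositions of projectors along strings that partition $\{1,\ldots,m\}$, is
reversible if and only if all the strings have length one or there is a single
string, of length two.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), (iii), and (iv), $W$ is stochastic and irreducible, and \eqref{e:idle}
holds.

(i): Here $W$ is a cyclic shift. In a compatible partition, the block of a node
determines the block of the next one. The blocks, of which there are at least
three, are thus permuted cyclically, and $M^\PP$ is not symmetric.

(ii): With $R$ the cyclic shift, $W=\lambda R(\Id-(1-\lambda)R)^{-1}$. The
circulant matrix $M=\Id-W$ has the eigenvalues
\[
\frac{(2-\lambda)(1-\cos\varphi)-\mathrm i\lambda\sin\varphi}
{|1-(1-\lambda)e^{\mathrm i\varphi}|^2},\qquad\varphi\in\frac{2\pi}m\ZZ.
\]
It is therefore dissipative, with a positive diagonal, and it is not symmetric for
$m\geq3$.

(iii): We have $W_{ab}=w_b$ if the group of $b$ immediately precedes that of $a$,
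and $W_{ab}=0$ otherwise. If $p\leq2$, detailed balance holds with $\pi_a=w_a/p$.
If $p\geq3$, the support of $W$ is not symmetric.

(iv): The first node of each string draws on the last nodes of all the strings, and
every other node draws on its predecessor. Suppose that the support of $W$ is
symmetric and that some string has at least two nodes. Its second node must then be
its last. There can be no other string, because the last node of that string would
not draw on the first node of this one. The two remaining cases are covered by
(iii).
\end{proof}

\begin{remark}
The independence of $\Phi$ from the sets is essential, since merit functions built
from the projectors exist for general variational inequalities \cite{Fuku}. Three
points are not settled here. We do not know the best base $q$ in \eqref{e:summary},
or whether $\varepsilon_k(\loc)$ tends to $0$ when $\dim\HH=2$. Also,
Theorem~\ref{t:01} does not cover algorithms for which $1$ is an eigenvalue of $E'$
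in \eqref{e:algo}, such as the Douglas--Rachford method.
\end{remark}

\end{document}
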